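\documentclass[aps,prd,11pt,tightenlines,preprint,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{{\rm tr}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title{Prior-independent limits on the heavy Higgs mass differences\\ in the Georgi-Machacek model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Global fits of the Georgi-Machacek model give probability intervals for the mass differences of its heavy scalars, with priors that end near 1 TeV. We derive strict limits that hold for all masses, mixing angles and trilinear couplings. If tree-level unitarity holds and the electroweak vacuum is the global minimum, the quintet, triplet and singlet masses obey $m_5^2-m_3^2\le\frac{145\pi}{108}v^2\simeq(505~{\rm GeV})^2$ and $m_5^2-m_1^2\le\frac{145\pi}{72}v^2\simeq(619~{\rm GeV})^2$. Both constants are optimal. For the opposite ordering we obtain $(1.10~{\rm TeV})^2$ and $(1.35~{\rm TeV})^2$, and these two scales lie within 2.5\% of the optimal ones. No finite limit exists if the potential is only required to be bounded from below. As a consequence of our limits, a quintet heavier than 1.63 TeV has no on-shell cascade decay.
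\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The couplings of the 125-GeV Higgs boson agree with the Standard Model (SM), but they leave room for further scalars that take part in electroweak symmetry breaking. The Georgi-Machacek (GM) model \cite{GM,CG} contains two isospin triplets and keeps $\rho=1$ at tree level. Its new particles form a custodial quintet $H_5$, a triplet $H_3$ and a singlet $H_1$. Their mass differences decide which cascade decays are open, and thus how the LHC searches must be interpreted.

The first global fit of the model, by Chiang, Cottin and Eberhardt \cite{CCE}, gave the 95\% intervals $[-375,125]$ GeV for $m_5-m_3$ and $[-500,225]$ GeV for $m_5-m_1$. Its priors kept the masses below 1.1 TeV and the trilinear couplings below 1.5 TeV. Later fits also required the electroweak vacuum to be the global minimum \cite{Chen,Enomoto}. With one-loop unitarity and newer data, Ref.~\cite{CMS} finds all differences to be below 410 GeV, again for masses below 1.1 TeV. Such intervals describe a posterior distribution and say nothing outside the prior range.

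Less is known analytically. Without trilinear couplings, unitarity bounds the masses themselves \cite{AK}. With them, the heavy masses obey $m_5^2+2m_1^2\simeq3m_3^2$ near the decoupling limit (see Refs.~\cite{DS,Chen}), which leaves one splitting undetermined. Closest to our work is the analysis of Hartling, Kumar and Logan \cite{HKL}. They introduced a numerical test for deeper minima, and found that the splittings fall as $v^2/m_3$ in the decoupling limit. To our knowledge, neither the largest coefficient of this law nor a limit valid in the whole parameter space has been derived.

In this work, we obtain such limits by comparing the vacuum with a few field configurations, chosen so that all unbounded parameters cancel. We also construct potentials that reach, or nearly reach, the limits. No priors or numerical scans are involved.

Sec.~\ref{sec:model} fixes the notation, and Sec.~\ref{sec:reduction} reduces the field space to three dimensions. The constraints are given in Sec.~\ref{sec:constraints}. The limits, their proofs and their consequences follow in Sec.~\ref{sec:results}, and Sec.~\ref{sec:summary} concludes.

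\section{The Georgi-Machacek model}
\label{sec:model}

We use the potential and couplings of Ref.~\cite{CCE}. A gauge transformation brings the bi-doublet to the form $\Phi=\sqrt{s/2}\,\one$ with $s\ge0$. In the Cartesian basis the bi-triplet $\Delta$ is a real $3\times3$ matrix $X$, and $\tr[\Delta^\dagger T^a\Delta T^b]=2\tilde X_{ab}$, where $\tilde X$ is the cofactor matrix. With $|X|^2=\tr X^TX$, the potential is
\begin{align}
V={}&\tfrac12m_\Phi^2s+\tfrac12m_\Delta^2|X|^2+\lambda_1s^2+\lambda_2|X|^4+\lambda_3\tr[(X^TX)^2]+\lambda_4s|X|^2\nonumber\\
&+\tfrac12\lambda_5\,s\,\tr\tilde X+\tfrac14\mu_1s\,\tr X+6\mu_2\det X .
\label{eq:V}
\end{align}
We note that $\tr X^T\tilde X=3\det X$ and $2|\tilde X|^2=|X|^4-\tr[(X^TX)^2]$. Moreover, $\tr\tilde X=\sum_{i<j}(X_{ii}X_{jj}-X_{ij}X_{ji})\le|X|^2$.

The electroweak vacuum lies at $s=v_\Phi^2$, $X=v_\Delta\one$, with $v_\Phi,v_\Delta>0$ and $v^2=v_\Phi^2+8v_\Delta^2=(246~{\rm GeV})^2$. It is stationary if
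\begin{align}
m_\Phi^2&=-4\lambda_1v_\Phi^2-3(2\lambda_4+\lambda_5)v_\Delta^2-\tfrac32\mu_1v_\Delta,\nonumber\\
m_\Delta^2&=-4(3\lambda_2+\lambda_3)v_\Delta^2-(2\lambda_4+\lambda_5)v_\Phi^2-\frac{\mu_1v_\Phi^2}{4v_\Delta}-6\mu_2v_\Delta .
\label{eq:tad}
\end{align}
We abbreviate
\begin{gather*}
\epsilon=\cot^2\beta=\frac{8v_\Delta^2}{v_\Phi^2},\qquad
n=-\frac{\mu_1}{4v_\Delta}-\frac{\lambda_5}{2},\qquad
w=-\lambda_5-\frac{12\mu_2v_\Delta}{v_\Phi^2},\\
L=3\lambda_2+\lambda_3,\qquad N=\lambda_2+\lambda_3,\qquad \nu=2\lambda_4+\tfrac12\lambda_5 ,
\end{gather*}
so that $\lambda_2=(L-N)/2$ and $\lambda_3=(3N-L)/2$. In units $v_\Phi=1$, where $v^2=1+\epsilon$, the known mass formulas \cite{HKL,Chen} become
\begin{equation}
m_3^2=(1+\epsilon)n,\qquad m_5^2=n+w+\epsilon\lambda_3 .
\label{eq:masses}
\end{equation}
The squared-mass matrix of the two singlets has the entries
\begin{equation}
\cM_{11}=8\lambda_1,\qquad \cM_{12}=\sqrt{3\epsilon/2}\,(\nu-n),\qquad \cM_{22}=n-\tfrac12w+\epsilon L ,
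\label{eq:singlets}
\end{equation}
and the eigenvalues $m_h^2\le m_1^2$. Two exact relations follow:
\begin{align}
m_5^2+2\cM_{22}&=3n+\tfrac32\epsilon(L+N),\label{eq:sum}\\
m_5^2-m_1^2&=m_h^2-8\lambda_1+\tfrac32w-3\epsilon\lambda_2 .\label{eq:51}
\end{align}
High-energy unitarity bounds only the quartic couplings. The difficulty is to control $n$ and $w$, which contain the trilinear couplings.

\section{Reduction of the field space}
\label{sec:reduction}

For every $s$ and $X$ there are real $y,z$ such that
\begin{equation}
V\big(s,{\rm diag}(y,y,z)\big)\le V(s,X).
\label{eq:red}
\end{equation}

To see this, use the singular value decomposition and a custodial rotation to write $X=OD$, with $O\in SO(3)$ and $D$ real and diagonal. Then $\tilde X=O\tilde D$, so $V$ is an affine function of the diagonal entries of $O$. This diagonal is a convex combination of those of the four diagonal rotations \cite{Horn}; the weights are the squared components of the unit quaternion of $O$. Hence we may take $X$ diagonal without increasing $V$.

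The last step is a case of Timofte's half-degree principle \cite{Timofte,Riener}. For diagonal $X$ with $\tr X$ and $\tr\tilde X$ fixed, $V$ is affine in $\det X$. The values of $\det X$ for which the characteristic polynomial has three real roots form a compact interval, and two roots coincide at its ends. This proves Eq.~\eqref{eq:red}.

The remaining configurations are $\chi^0=y$, $\xi^0=z$. Thus the one-angle scan of Ref.~\cite{HKL} cannot miss a deeper minimum. For the quartic part of $V$, the corresponding statement was proved in Ref.~\cite{MP}.

\section{Constraints}
\label{sec:constraints}

We call a parameter point \emph{admissible} if it satisfies the two tree-level conditions below. Both are standard \cite{HKL,Chen}.

\subsection{Perturbative unitarity}

The eigenvalues of the high-energy $2\to2$ scattering matrix are \cite{AK,HKL} those of
\begin{equation}
S=\begin{pmatrix}24\lambda_1&12\lambda_4\\12\lambda_4&8L+20N\end{pmatrix},\qquad
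S'=\begin{pmatrix}8\lambda_1&2\lambda_5\\2\lambda_5&8\lambda_2-4\lambda_3\end{pmatrix},
\end{equation}
together with
\begin{equation}
8\lambda_2+16\lambda_3,\quad 8\lambda_2+4\lambda_3,\quad 4\lambda_4+\lambda_5,\quad 4\lambda_4-2\lambda_5,\quad 4\lambda_4+4\lambda_5 .
\label{eq:y}
\end{equation}
We require their moduli to be at most $\Lambda$. The usual criterion $|{\rm Re}\,a_0|\le1/2$ means $\Lambda=8\pi$. Dividing $V$ by $\Lambda$ divides all couplings and squared masses by $\Lambda$ and leaves $v$ unchanged. We therefore set $\Lambda=1$ in all derivations.

\subsection{Absolute vacuum stability}

We require the electroweak vacuum to be a global minimum of $V$, with value $V_0$. Then all squared masses are non-negative. So is the quartic part of $V$, which gives $\lambda_1,L,N\ge0$. Unitarity now implies
\begin{gather}
8\lambda_1\le\tfrac13,\qquad L+N\le\tfrac18S_{22}\le\tfrac18,\qquad \lambda_2\le\tfrac1{16},\qquad -\lambda_3\le\tfrac1{16},\nonumber\\
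S_{12}^2\le(1-S_{11})(1-S_{22}),\qquad |\lambda_4|\le\tfrac1{12},\qquad|\lambda_5|\le\tfrac13,\qquad \nu\le\tfrac18(1+S_{12}).
\label{eq:box}
\end{gather}
The last two inequalities use $|\lambda_4+\lambda_5|\le1/4$.

At $s=1+\sigma$ and $X=(v_\Delta+\tau)\one$ we have exactly
\begin{align*}
V-V_0={}&\lambda_1\sigma^2+3v_\Delta(\nu-n)\sigma\tau+\tfrac32\cM_{22}\tau^2+\tfrac32(2\lambda_4+\lambda_5)\sigma\tau^2\\
&+(6\mu_2+12Lv_\Delta)\tau^3+3L\tau^4 .
\end{align*}
Put $\tau=kv_\Delta$ and $\sigma=kr$, and divide by $\tau^2$. Whenever $1+kr\ge0$, we obtain
\begin{equation}
F(k,r)\equiv q(k,r)+\tfrac32(1-2r)n+\tfrac12\big[3r(k+1)-k\big]\lambda_5-\tfrac14(2k+3)w\ge0,
\label{eq:F}
\end{equation}
where
\begin{equation*}
q(k,r)=\frac{8\lambda_1r^2}{\epsilon}+3\lambda_4r(k+2)+\frac38\epsilon L(k+2)^2 .
\end{equation*}
With $\zeta=(r/v_\Delta,\,3(k+2)v_\Delta)^T$, one has $q=\frac1{24}\zeta^TS\zeta-\frac{15}{16}\epsilon N(k+2)^2$. Hence
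\begin{equation}
q(k,r)+\frac{15}{16}\epsilon N(k+2)^2\le\bar q(k,r)\equiv\frac{r^2}{3\epsilon}+\frac{3\epsilon(k+2)^2}{64}.
\label{eq:qbar}
\end{equation}
At $k=0$, $F$ is half the quadratic form of $\cM$ on the vector $(r/(2v_\Delta),\sqrt3)$. In particular,
\begin{equation}
F(0,1)=q(0,1)-\tfrac32n+\tfrac32\lambda_5-\tfrac34w\ \ge\ m_h^2\left(\frac1\epsilon+\frac32\right).
\label{eq:F0}
\end{equation}

We need one custodial-breaking configuration as well. Replacing $X=t\one$ by $t\,{\rm diag}(1,-1,-1)$ adds $-st(2\lambda_5t+\mu_1)$ to $V$, and thus $(1+kr)(k+1)(4n-2k\lambda_5)/k^2$ to $F$. For $k=-j<0$ and $r=-1$ this gives
\begin{equation}
G(j)\equiv q(-j,-1)+\left(\frac12+\frac4{j^2}\right)n-\left(\frac32-\frac2j\right)\lambda_5+\frac{2j-3}{4}\,w\ge0 .
\label{eq:G}
\end{equation}

\section{Results}
\label{sec:results}

Our main result is that \emph{every admissible point satisfies}
\begin{align}
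-\frac45\,\Lambda v^2&\le m_5^2-m_3^2\le\frac{145}{864}\,\Lambda v^2,\label{eq:main3}\\
-\frac65\,\Lambda v^2&\le m_5^2-m_1^2\le\frac{145}{576}\,\Lambda v^2.\label{eq:main1}
\end{align}
For $\Lambda=8\pi$ and $m_h=125$ GeV, the constants on the right are optimal, and the constants $4/5$ and $6/5$ cannot be lowered below $0.762$ and $1.143$. For the third pair of masses we find
\begin{equation}
m_1^2-m_3^2\le\frac58\,\Lambda v^2,\qquad m_3^2\sin^2\beta-m_1^2\le\frac{145}{1728}\,\Lambda v^2 .
\label{eq:main13}
\end{equation}
We first prove these limits in units $\Lambda=v_\Phi=1$, and then discuss their sharpness and consequences.

\subsection{Upper limit on $m_5^2-m_3^2$}

For $k>-1$ choose $r=k/[3(k+1)]$. Then $kr\ge0$, and $\lambda_5$ drops out of Eq.~\eqref{eq:F}:
\begin{equation*}
w\le\frac{4q}{2k+3}+\epsilon_kn,\qquad \epsilon_k=\frac{2(k+3)}{(k+1)(2k+3)} .
\end{equation*}
Since $m_5^2-m_3^2=w-\epsilon n+\epsilon\lambda_3$ and $n\ge0$, any $k$ with $\epsilon_k\le\epsilon$ gives
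\begin{equation}
m_5^2-m_3^2\le\frac{4q}{2k+3}+\frac\epsilon2(3N-L).
\label{eq:a}
\end{equation}

For $\epsilon\le2$, take $k\ge0$ with $\epsilon_k=\epsilon$. In terms of $x=1/(k+1)\in(0,1]$, we have $\epsilon=2x(1+2x)/(2+x)\ge x(1+x)$. Because $(k+2)^2\ge2k+3$, the $N$ term of Eq.~\eqref{eq:qbar} outweighs that of Eq.~\eqref{eq:a}. Therefore
\begin{align*}
m_5^2-m_3^2\le\frac{4\bar q}{2k+3}
&=\frac{2(1-x)^2}{27(1+2x)}+\frac{3(1+2x)}{32}+\frac{3\epsilon}{64}\left(2+\frac1{2k+3}\right)\\
&\le\frac{2(1-x)^2}{27}+\frac{3(1+2x)}{32}+\frac{7\epsilon}{64}
=\frac{145}{864}+\frac{68x+128x^2+189\epsilon}{1728}.
\end{align*}
As $68x+128x^2\le101x(1+x)\le101\epsilon$, this is at most $\frac{145}{864}(1+\epsilon)$.

For $2\le\epsilon\le8$, take $k=0$. The right-hand side of Eq.~\eqref{eq:a} is then $\frac32\epsilon(L+N)\le\frac3{16}\epsilon$. For $\epsilon\ge8$, take $k=-1/2$, for which $\epsilon_k=5$. The right-hand side is then
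\begin{equation*}
\frac{16\lambda_1}{9\epsilon}-3\lambda_4+\epsilon\left(\frac{19}{16}L+\frac32N\right)\le\frac{2}{27\epsilon}+\frac14+\frac{19\epsilon}{128}.
\end{equation*}
Both expressions are below $\frac{145}{864}(1+\epsilon)$ in their ranges. This proves the upper limit in Eq.~\eqref{eq:main3}.

\subsection{Upper limit on $m_5^2-m_1^2$}

For $k\ge\sqrt3$ set
\begin{equation*}
r=\frac{k-3}{3(k-1)},\qquad A=\frac{3(k-1)}{k(k+1)},\qquad B=\frac{k+3}{k(k+1)} .
\end{equation*}
Then $1+kr=(k^2-3)/[3(k-1)]\ge0$, and $B$ runs through $(0,1]$. We choose $k$ such that $B=\min(\epsilon,1)$, so that $BF(0,1)\ge m_h^2$ by Eq.~\eqref{eq:F0}.

Now add the non-negative quantity $AF(k,r)+BF(0,1)-m_h^2$ to Eq.~\eqref{eq:51}. The terms in $n$, $w$ and $\lambda_5$ cancel, leaving
\begin{gather*}
m_5^2-m_1^2\le 24t_1\lambda_1+3\lambda_4+8t_2L+\tfrac32\epsilon N\le t_1S_{11}+\tfrac14S_{12}+t_2S_{22},\\
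t_1=\frac{4k}{9\epsilon(k^2-1)}-\frac13,\qquad t_2=\frac{3\epsilon k(3k+5)}{64(k+1)} .
\end{gather*}
At $\epsilon=B$, the inequality $t_1\le1/(64t_2)$ reads $(k-3)^2(3k+5)\le3(k-1)(k+1)^2$, which is equivalent to $k^2\ge3$. It remains true for $\epsilon>B$, since $t_1t_2$ decreases with $\epsilon$. We may thus replace $t_1$ by $1/(64t_2)$. The result is the quadratic form of $S$ on the vector $(1/(8\sqrt{t_2}),\sqrt{t_2})$, so
\begin{equation}
m_5^2-m_1^2\le t_2+\frac1{64t_2}.
\label{eq:b}
\end{equation}

For $\epsilon\le1$, put $x=1/(k+1)<3/8$. Then $t_2=\frac3{64}(3+8x+4x^2)$ and $\epsilon=x(1+2x)/(1-x)\ge x+3x^2$. Also $1/(64t_2)\le\frac19(1+\frac83x)^{-1}\le\frac19(1-\frac43x)$. Hence
\begin{equation*}
m_5^2-m_1^2\le\frac{145}{576}+\frac{49}{216}x+\frac3{16}x^2\le\frac{145}{576}+\frac\epsilon4 .
\end{equation*}

For $1\le\epsilon\le3$, we have $k=\sqrt3$ and $t_2=\frac3{64}(3+2\sqrt3)\epsilon$. Equation~\eqref{eq:b} gives at most $0.304\,\epsilon+0.052\le(1+\epsilon)/4$.

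For $\epsilon\ge3$, we use the positivity of $\cM-m_h^2\one$ instead:
\begin{equation*}
m_1^2+2\cM_{22}\ge(\cM_{11}-m_h^2)+3(\cM_{22}-m_h^2)\ge2\sqrt3\,|\cM_{12}|\ge3(n-\nu).
\end{equation*}
Subtracting this from Eq.~\eqref{eq:sum} and using Eq.~\eqref{eq:box}, we get
\begin{equation*}
m_5^2-m_1^2\le\frac38(1+S_{12})+\frac{3\epsilon}{16}(1-S_{12}^2)\le\frac38+\frac{3\epsilon}{16}+\frac3{16\epsilon}\le\frac{1+\epsilon}4 .
\end{equation*}
Since $1/4<145/576$, the upper limit in Eq.~\eqref{eq:main1} holds for all $\epsilon$. The second limit in Eq.~\eqref{eq:main13} follows from it, because Eq.~\eqref{eq:sum} gives $3m_3^2\sin^2\beta=3n\le m_5^2+2m_1^2$.

\subsection{Lower limits}

We begin with a rough bound on $n$. From $\det\cM\ge0$ and Eqs.~\eqref{eq:sum} and \eqref{eq:box},
\begin{equation*}
(n-\nu)^2\le S_{11}\left(\frac n{3\epsilon}+\frac1{48}\right),\qquad \nu\le\frac18+\frac18\sqrt{1-S_{11}} .
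\end{equation*}
The Cauchy-Schwarz inequality gives $n-\frac18\le(\frac1{64}+\frac1{48}+\frac n{3\epsilon})^{1/2}$. For $n\ge1/4$, we square and divide by $n$ to find
\begin{equation}
n\le\frac{1+\epsilon}{3\epsilon},
\label{eq:n}
\end{equation}
which is trivially true for $n<1/4$.

If $\epsilon\ge5/7$, then $n\le4/5$, so $m_3^2\le\frac45v^2$. Furthermore $m_1^2\le\tr\cM\le\frac13+\frac32n+\frac3{32}\epsilon$, which is below both $\frac65v^2$ and $m_3^2+\frac58v^2$. All remaining limits thus hold in this range.

Let now $\epsilon\le5/7$. For $\theta=0$ or $1$, define $j>0$ and two new weights by
\begin{equation*}
j-2-\frac4{j^2}=\frac3\epsilon+\frac{3\theta}2,\qquad A=\frac{2\epsilon}3,\qquad B=\frac{2\epsilon}9\left(1+3\theta+\frac8{j^2}\right).
\end{equation*}
When $AG(j)+BF(0,1)\ge0$ is added to $\theta\epsilon n-w$, both $n$ and $w$ cancel. With Eq.~\eqref{eq:qbar} and $|\lambda_5|\le1/3$, we obtain
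\begin{equation}
\theta\epsilon n-w\le\frac{A+B}{3\epsilon}+\frac{3\epsilon B}{16}+\frac{\epsilon^2(j-2)^2}{32}+\frac\epsilon3\left|\theta-\frac23+\frac4{3j}+\frac8{3j^2}\right| .
\label{eq:c}
\end{equation}
In both cases $j>3/\epsilon$. For $\theta=1$ we have $j>7.7$, and so $j^{-2}<\epsilon/23$. For $\theta=0$ we have $j>6.2$, and so $j^{-2}<\epsilon/18$. We insert $\epsilon(j-2)=3+\epsilon(3\theta/2+4/j^2)$ and use $\epsilon^2\le5\epsilon/7$. Bounding the four terms of Eq.~\eqref{eq:c} in order gives
\begin{align*}
\epsilon n-w&\le\left(\tfrac{14}{27}+0.026\epsilon\right)+0.124\epsilon+\left(\tfrac9{32}+0.350\epsilon\right)+0.184\epsilon=\tfrac{691}{864}+0.684\epsilon,\\
-w&\le\left(\tfrac8{27}+0.033\epsilon\right)+0.036\epsilon+\left(\tfrac9{32}+0.020\epsilon\right)+0.223\epsilon=\tfrac{499}{864}+0.312\epsilon .
\end{align*}
It follows that
\begin{align*}
m_3^2-m_5^2&=\epsilon n-w-\epsilon\lambda_3\le\tfrac{691}{864}+0.75\epsilon<\tfrac45(1+\epsilon),\\
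m_1^2-m_5^2&\le8\lambda_1-\tfrac32w+3\epsilon\lambda_2\le\tfrac{691}{576}+0.66\epsilon<\tfrac65(1+\epsilon),\\
m_1^2-m_3^2&\le8\lambda_1-\tfrac12w+\epsilon L\le\tfrac{1075}{1728}+0.29\epsilon<\tfrac58(1+\epsilon).
\end{align*}
This completes the proof of Eqs.~\eqref{eq:main3}--\eqref{eq:main13}. Since Eq.~\eqref{eq:n} means $m_3^2\cos^2\beta\le\Lambda v^2/3$, we also have $m_3^2-m_1^2<0.42\,\Lambda v^2$.

The limits make the decoupling sum rule uniform over all admissible points:
\begin{equation}
m_5^2+2m_1^2-3m_3^2={\cal O}(\Lambda^2v^4/m_3^2)\qquad(m_3\to\infty).
\label{eq:rule}
\end{equation}
Indeed, with $d=\cM_{11}-m_h^2\in[0,\frac13]$, the left-hand side is $2d-3\epsilon n+\frac32\epsilon(L+N)$. The condition $\det(\cM-m_h^2\one)=0$ gives
\begin{equation*}
n(2d-3\epsilon n)=3\epsilon(\nu^2-2n\nu)+d\,(w-2\epsilon L+2m_h^2).
\end{equation*}
For $n\ge1$ this is bounded, because $\epsilon n\le1/2$ by Eq.~\eqref{eq:n} and $w$ is bounded by Eq.~\eqref{eq:main3}.

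\subsection{Sharpness}

We keep $\Lambda=1$, restore the mass dimensions, and fix $v$ and $m_h>0$. Let $\lambda_h=m_h^2/(8v^2)$ and $\eta=24\lambda_h$. In the original normalization $\eta=3m_h^2/(\Lambda v^2)$, which is $0.0308$ for $\Lambda=8\pi$. The constructions below work for any $\eta\le3/4$.

Denote by $V_\infty$ the potential \eqref{eq:V} with
\begin{equation*}
m_\Phi^2=0,\qquad m_\Delta^2=1,\qquad \mu_1=-a<0,\qquad \mu_2=b,\qquad \lambda_1=\tfrac3{32}a^2+\lambda_h .
\end{equation*}
\emph{If $V_\infty\ge0$ and its quartic couplings satisfy unitarity, there are admissible points with the given $v$ and $m_h$ for which $m_3\to\infty$ and}
\begin{equation}
\frac{m_5^2-m_3^2}{v^2}\to\delta\equiv-\frac{a^2}2-3ab-\lambda_5,\qquad \frac{m_5^2-m_1^2}{v^2}\to\frac32\delta .
\label{eq:delta}
\end{equation}

To prove this, first replace $V_\infty$ by $(1-\gamma)V_\infty+\gamma\lambda_h(s^2+\frac12|X|^4)$, with an arbitrarily small $\gamma>0$. After a rescaling this has the same form, with the same $\lambda_h$ and with $\delta$ multiplied by $1-\gamma$. Unitarity now holds strictly. The part of degree two in $(s,X)$ is $\frac12|X-\frac a4s\one|^2+\lambda_hs^2$, which is positive definite. Together with the added term, this gives $V_\infty\ge c\,(s^2+|X|^2+|X|^4)$ for some $c>0$.

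For a large mass $M$, take
\begin{equation}
v_\Delta=\frac{av^2}{4M},\qquad\mu_1=-aM,\qquad\mu_2=bM .
\label{eq:family}
\end{equation}
Keep $\lambda_2,\dots,\lambda_5$, fix $\lambda_1$ by $m_h$, and fix $m_\Phi^2$ and $m_\Delta^2$ by Eq.~\eqref{eq:tad}. As $M\to\infty$, $\lambda_1$ tends to its value in $V_\infty$, while $m_\Delta^2/M^2\to1$ and $m_\Phi^2\to-m_h^2/2$. For large $M$, unitarity therefore holds and
\begin{equation*}
V\ge\tfrac12m_\Phi^2s+\tfrac c2\left(s^2+M^2|X|^2+|X|^4\right).
\end{equation*}
So $V$ has a global minimum, and in the variables $(s,Y=MX)$ it lies in a ball independent of $M$. We choose the ball to contain the electroweak point as well.

As a polynomial in $(s,Y)$, $V$ converges to $-\frac14m_h^2s+\frac12|Y-\frac a4s\one|^2+\lambda_hs^2$. It is thus strictly convex on the ball for large $M$, and the stationary electroweak point is the global minimum. Finally $\epsilon n\to a^2/2$ and $w\to-\lambda_5-3ab$, so Eqs.~\eqref{eq:masses} and \eqref{eq:rule} give Eq.~\eqref{eq:delta}.

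\emph{Heavy quintet.} With $p=24\lambda_1=\frac{17}{192}+\eta$, choose
\begin{equation*}
a^2=\frac{17}{432},\quad b=-\frac{2a}3,\quad \lambda_2=-\lambda_3=\frac{17+64p}{1296},\quad \lambda_4=\frac{2(1-p)}{27},\quad \lambda_5=-\frac{47}{432}.
\end{equation*}
The identities below Eq.~\eqref{eq:V} show that
\begin{equation*}
V_\infty=\frac12\left|X-\frac{4a}3\tilde X-\frac a4s\one\right|^2+\frac{\lambda_h}3\left|s\one-\frac83\tilde X\right|^2+\lambda_4s\left(|X|^2-\tr\tilde X\right)\ge0 .
\end{equation*}
The eigenvalues of $S$ are $1$ and $1-\frac{145}{81}(1-p)>-1$. The absolute row sums of $S'$ and the moduli of the numbers \eqref{eq:y} are below 1. Since $\delta=145/864$, the upper limits in Eqs.~\eqref{eq:main3} and \eqref{eq:main1} are optimal.

\emph{Light quintet.} Choose
\begin{equation*}
a=\tfrac23\sqrt{1-\eta},\quad b=\tfrac7{36},\quad \lambda_1=\tfrac1{24},\quad\lambda_2=-\lambda_3=\tfrac1{16},\quad\lambda_4=0,\quad\lambda_5=\tfrac a4 .
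\end{equation*}
Here $S=\one$, both $S'$ and $\one-S'$ are positive, and the numbers \eqref{eq:y} have moduli at most $2/3$. By Eq.~\eqref{eq:red}, it suffices to check $V_\infty\ge0$ on $X={\rm diag}(y,y,z)$. With $\hat s=as/4\ge0$, we have $V_\infty=\lambda_hs^2+\frac32\hat s^2+Q\hat s+E$, where
\begin{align*}
Q&=\tfrac12y^2+yz-2y-z,\\
E&=y^2+\tfrac12z^2+\tfrac76y^2z+\tfrac18y^4+\tfrac14y^2z^2=y^2\left(1+\tfrac z2\right)^2+\tfrac12\left(z+\tfrac12y^2\right)^2-\tfrac13y^2z .
\end{align*}
The two forms show that $E\ge0$ for either sign of $z$. If $y$ and $z$ are both negative, then $Q>0$ and we are done. Otherwise we use $V_\infty\ge E-Q^2/6$ and
\begin{equation*}
12E-2Q^2=(y+2)^2(z-y)^2+32y^2z=(y+2)^2(z+y)^2-4yz(y-2)^2 .
\end{equation*}
The first form is non-negative for $z\ge0$, and the second for $z<0\le y$. Hence $V_\infty\ge0$, with
\begin{equation*}
-\delta=\tfrac29(1-\eta)+\tfrac59\sqrt{1-\eta} ,
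\end{equation*}
which exceeds $0.762$ for $\Lambda=8\pi$. The supremum of $(m_3^2-m_5^2)^{1/2}$ thus lies between 1076 and 1104 GeV, and that of $(m_1^2-m_5^2)^{1/2}$ between 1318 and 1351 GeV.

Both families approach the decoupling limit of Ref.~\cite{HKL}. Neither SM-like signal strengths nor searches with a finite mass reach can exclude them.

\emph{Finite masses.} The upper limits are also nearly reached for every $m_1>m_h$. Up to a constant,
\begin{equation*}
V=\frac{\lambda_h}3\left|(s-v^2)\one-3\tilde X\right|^2+\left(\frac{1-\eta}{12}s+2\lambda_hv^2\right)\left(|X|^2-\tr\tilde X\right)+\frac12m_1^2|X|^2
\end{equation*}
is of the form \eqref{eq:V}, with $\lambda_1=\lambda_h$, $\lambda_2=-\lambda_3=\eta/16$, $\lambda_4=(1-\eta)/12$ and $\lambda_5=-1/6$. It satisfies unitarity, with $S$ having the eigenvalues $1$ and $2\eta-1$. Its unique, non-degenerate global minimum is $s=v^2$, $X=0$, where $m_3^2=m_1^2+v^2/12$ and $m_5^2=m_1^2+v^2/4$.

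An arbitrarily small admixture of $\lambda_h[(s-v^2)^2+\frac12|X|^4]$, as above, makes unitarity and the positivity of the quartic part strict. The global minimum then persists under a small $\mu_1<0$, which produces $v_\Delta>0$. Small shifts of $m_\Phi^2$ and $\lambda_1$ restore $v$ and $m_h$. In this way the three limits containing the factor 145 are approached to the fraction $144/145$ at any mass.

\emph{Role of the global minimum.} Take the family \eqref{eq:family} with small $a,\lambda_2>0$ and $\lambda_{3,4,5}=0$, but let $\mu_2=\pm M(M/v)^{3/2}$. For large $M$ the potential is bounded from below, satisfies high-energy unitarity, and has the electroweak point as a local minimum. The mixing angle $\alpha$ of the singlets and $\cos\beta$ are ${\cal O}(v/M)$. The charged-scalar loops in $h\to\gamma\gamma,Z\gamma$ are of order $\mu_2v\sin\alpha/M^2\to0$. Nevertheless, $m_5-m_3\simeq\mp\frac32a\sqrt{Mv}$ is unbounded. Once the priors are removed, the constraints used in Ref.~\cite{CCE} therefore give no strict limit on the mass differences.

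\subsection{Mass differences and cascade decays}

\begin{table}[t]
\begin{tabular}{|c||c|c|c|c|c|c|}
\hline
\textbf{Lighter mass [TeV]} & 0.15 & 0.5 & 1 & 2 & 3 & 5\\
\hline\hline
$m_5-m_3$ [GeV] & 378 & 211 & 121 & 63 & 43 & 26\\
$m_5-m_1$ [GeV] & 487 & 296 & 176 & 94 & 64 & 39\\
\hline
$m_3-m_5$ [GeV] & 964 & 712 & 489 & 285 & 197 & 121\\
$m_1-m_5$ [GeV] & 1210 & 941 & 681 & 414 & 291 & 180\\
\hline
\end{tabular}
\caption{Strict upper limits from Eqs.~\eqref{eq:main3} and \eqref{eq:main1} for $\Lambda=8\pi$, rounded up. Each entry holds whenever the lighter of the two masses is at least the value in the first row.}
\label{tab:limits}
\end{table}

Table~\ref{tab:limits} converts our limits into mass differences. They lie below the upper 95\% endpoints of Ref.~\cite{CCE} for $m_3>0.96$ TeV and $m_1>0.74$ TeV, respectively. For any $m_3\ge150$ GeV, $m_5-m_3$ stays below the 410 GeV of Ref.~\cite{CMS}.

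These comparisons involve different kinds of statement, since the fits include collider data and marginalize over the masses. For a light quintet, their intervals are narrower than our limits. Above 1.1 TeV they do not apply, whereas our limits continue to tighten.

The decays $H_5\to H_3W$ and $H_5\to H_3Z$ require $m_5-m_3>m_W$. By Eq.~\eqref{eq:main3}, they are closed if
\begin{equation}
m_5>\frac{145\,\Lambda v^2}{1728\,m_W}+\frac{m_W}2\simeq1.63~{\rm TeV}\qquad(\Lambda=8\pi).
\end{equation}
This threshold is almost exact, as $H_5\to H_3W$ is still open at 1.61 TeV in our finite-mass example. The decay $H_5\to H_3H_3$ is closed already for $m_5>584$ GeV.

Above 1.63 TeV, vector boson pairs are thus the only tree-level two-body final states of the quintet. The absence of on-shell cascades is a property of the benchmark used in the LHC searches \cite{ATLAS}. In this mass range it holds for every admissible point. For the opposite ordering, $H_3\to H_5W$ and $H_3\to H_5Z$ are closed for $m_3>7.7$ TeV.

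\section{Summary and outlook}
\label{sec:summary}

We have shown that tree-level unitarity and absolute vacuum stability bound all differences of the heavy squared masses in the Georgi-Machacek model, throughout its parameter space. The limits $m_5^2-m_3^2\le\frac{145}{864}\Lambda v^2$ and $m_5^2-m_1^2\le\frac{145}{576}\Lambda v^2$ are optimal, and they can be reached within 1\% at any mass. They close all on-shell cascade decays of a quintet heavier than 1.63 TeV. A measured spectrum violating them would imply, at tree level, that the vacuum is not the global minimum, that the couplings exceed the unitarity bound, or that the model is incomplete.

For a light quintet, a gap of 5\% in the squared masses remains between our limits and our examples. We make no claim of optimality for the constant $5/8$ in Eq.~\eqref{eq:main13}. Loop corrections and long-lived metastable vacua are not treated here. A stronger bound on the scattering eigenvalues, such as one motivated by the one-loop analysis of Ref.~\cite{CMS}, can be inserted directly, since all limits on the squared masses are proportional to $\Lambda$. They can then serve to delimit the priors of future fits at multi-TeV masses.

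\end{document}
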